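\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\overline\Phi}
\newcommand{\ind}{\mathbf 1}
\allowdisplaybreaks

\title{The Nonuniform Berry--Esseen Constant\\ for Poisson Random Sums is One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a standardized Poisson random sum with distribution function
$F$ and Lyapunov fraction $L$ satisfies $|F(x)-\Phi(x)|\le L/(1+|x|^3)$ for
every real $x$. The constant $1$ is the best possible. The summands may take
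both signs, $L$ need not be small, and the bound extends to all infinitely
divisible laws with a finite third absolute moment.
\end{abstract}

\noindent\textbf{Keywords:} Nonuniform Berry--Esseen inequality; Compound
Poisson distribution; Infinite divisibility; Extremal distributions; Stein's
method.

\noindent\textit{2020 Mathematics Subject Classification.} Primary 60F05;
Secondary 60E07, 60E15.

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be iid real random variables with $0<\EE|X|^3<\infty$,
and let $N$ be an independent Poisson variable with mean $\lambda$. Put
\begin{equation}\label{eq:poisson}
 S=\frac{X_1+\cdots+X_N-\lambda\EE X}{\sqrt{\lambda\EE X^2}},\qquad
 L=\frac{\EE|X|^3}{(\EE X^2)^{3/2}\sqrt\lambda}.
\end{equation}
The nonuniform Berry--Esseen inequality for Poisson random sums states that
\begin{equation}\label{eq:nonuniform}
 |\PP(S\le x)-\Phi(x)|\le \frac{C\,L}{1+|x|^3},\qquad x\in\R,
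\end{equation}
where $\Phi$ is the standard normal distribution function and $C$ is
absolute. In risk theory, \eqref{eq:nonuniform} controls the normal
approximation in the tails of the aggregate claim distribution. We determine
the least admissible $C$.

For a fixed number of summands the inequality is due to Nagaev~\cite{Nagaev}
and Bikelis~\cite{Bikelis}. By infinite divisibility, every constant that is
valid for iid sums is valid in \eqref{eq:nonuniform}; see
Michel~\cite{Michel} and Nefedova and Shevtsova~\cite{NS}. This gives
$C\le17.36$ by a bound of Shevtsova~\cite{Sh13,Sh20}. The structural
refinements surveyed in \cite{Sh20} lower this value, but the published
constants known to us still exceed $15$.

Lower bounds are much smaller. For iid sums, Chistyakov~\cite{Chistyakov}
showed that the constant is at least $1$, and Pinelis~\cite{Pinelis} showed
that it exceeds $1.0135$. Bentkus~\cite{Bentkus} conjectured that the
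constant $1$ is valid for iid sums when $1+|x|^3$ is replaced by $|x|^3$;
see the account in \cite[Section~3.1]{Pinelis}.

Our main result closes the gap in \eqref{eq:nonuniform}.

\begin{theorem}\label{thm:main}
Let $S$ be infinitely divisible with mean zero, variance one and L\'evy
measure $\nu$, and suppose that $L=\int|y|^3\nu(dy)<\infty$. Then
\[
 |\PP(S\le x)-\Phi(x)|\le\frac{L}{1+|x|^3},\qquad x\in\R.
\]
In particular, \eqref{eq:nonuniform} holds with $C=1$. It does not hold
with any $C<1$.
\end{theorem}

Thus the infinitely divisible case of Bentkus's conjecture is true, even
with the larger weight $1+|x|^3$. By Pinelis's example, that weight does not
allow the constant $1$ for a fixed number of summands. We do not settle
Bentkus's conjecture for a fixed number of summands.

Conditioning on the intensity gives a bound for mixed Poisson sums.

\begin{corollary}
Suppose that $\EE X=0$ and $\EE X^2=1$. Let $N$ be independent of the
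summands and conditionally Poisson with a random mean $\Lambda>0$. Then, for
every $t\in\R$,
\[
 \left|\PP(X_1+\cdots+X_N\le t)-\EE\,\Phi(t/\sqrt\Lambda)\right|
 \le\EE|X|^3\;\EE\frac{\Lambda}{\Lambda^{3/2}+|t|^3}.
\]
\end{corollary}

The only quantitative result that we import is the uniform bound
\eqref{eq:uniform} below. The proof also uses finitely many inequalities
between explicit functions. The two main lists are in
Appendix~\ref{app}, with the data needed to recompute them. They were
evaluated in ordinary decimal arithmetic and have not been formally
verified.

\section{Proof Sketch}

We assume that the theorem fails and maximize the amount by which it fails,
over the law and the threshold $x\ge0$. The uniform bound forces $x>1.31$.

\subsection{The contact identity}
\textbf{At a maximizer, the probability of $S$ lying between $x-y$ and $x$
is an explicit piecewise cubic function of $y$, for almost every jump
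size $y$.}

This follows by varying the intensity of the jumps. These probabilities are
exactly the terms that Stein's identity produces when the test function has
a jump or a corner at $x$. So no concentration inequality is needed to
estimate them.

\subsection{Tails that are too light}
\textbf{If the tail of $S$ is below the normal tail by more than the allowed
amount, then $L<0.31$, and one test function gives a contradiction.}

The test function solves the Stein equation of the law in which the positive
jumps are replaced by a Gaussian component.

\subsection{Heavy tails at large thresholds}
\textbf{For $x\ge3$, the largest jump $h$ must be close to $x$, and then the
contact identity puts too much mass to the right of $x-h$.}

A quadratic test function shows that so much mass would require large
negative jumps. The same estimate that forces $h$ to be close to $x$ shows
that the negative jumps are too small for this.

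\subsection{Heavy tails at moderate thresholds}
\textbf{For $x\le3$, the contact identity bounds the jumps, and exponential
tilting then bounds the tail.}

We differentiate the tail probability along the tilted family and estimate
the resulting integral by Jensen's inequality. Convexity reduces the final
comparison to the corners of $23$ rectangles in the $(x,L)$ plane.

Section~\ref{sec:extremizers} proves the contact identity.
Sections~\ref{sec:light}, \ref{sec:large} and \ref{sec:moderate} treat the
three cases, and Section~\ref{sec:heavy} contains the estimates shared by
the last two.

\section{Notation and related works}

\subsection{Notation}

We describe the law of $S$ by Kolmogorov's canonical measure $\mu$. This is
the probability measure that equals $y^2\nu(dy)$ away from zero and whose
atom at zero is the Gaussian variance. Thus
\[
 \log\EE e^{itS}=\int\frac{e^{ity}-1-ity}{y^2}\,\mu(dy).
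\]
Let $Y\sim\mu$, let $U$ be uniform on $[0,1]$, and let $S,Y,U$ be
independent. With $y_\pm=\max(\pm y,0)$, put $L_\pm=\EE Y_\pm$, so that
$L=L_++L_-$. When $\mu$ has bounded support, we write
\[
 K(s)=\log\EE e^{sS}=\EE\,\psi(s,Y),\qquad
 \psi(s,y)=\frac{e^{sy}-1-sy}{y^2}=\frac{s^2}2+ys^3e_3(sy),
\]
where $e_3(t)=\frac12\int_0^1(1-r)^2e^{rt}dr$. The function $\psi$ is convex
in $y$.

We write $\phi=\Phi'$, $\bP=1-\Phi$ and
\[
 w=1+x^3,\qquad \omega=\frac1w,\qquad
 R=\frac{\bP}{\phi}=\int_0^\infty e^{-sx-s^2/2}ds,\qquad \eta=\frac1R-x.
\]
A suppressed argument is always $x$. The integral shows that $R$ is
log-convex, that $R'=xR-1=-\eta R$, and that $xR''\le2\eta R$. It also shows
that $\eta$, $R''$, $R''/R$ and $1/(xR)$ are decreasing. For $x\ge1.31$,
\begin{equation}\label{eq:gauss}
 w\bP\le0.31,\quad xw\bP\le0.45,\quad (x^3+3x)w\bP\le2.9,\quad
 w\phi\le0.57,\quad xw\phi\le0.98.
\end{equation}
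All five functions are log-concave on this range. Their maxima are
approximately $0.309$, $0.448$, $2.868$, $0.567$ and $0.980$, attained near
$1.31$, $1.66$, $2.02$, $1.53$ and $1.90$. On the same range
$3x^2\omega<1/R$, and both $w\bP$ and $3x^2\omega$ decrease. The function
$xw\phi$ decreases for $x\ge2$.

\subsection{The uniform bound}

Korolev and Shevtsova~\cite{KS} proved that, for the sums
\eqref{eq:poisson},
\begin{equation}\label{eq:uniform}
 \sup_x|\PP(S\le x)-\Phi(x)|\le kL,\qquad k=0.3041.
\end{equation}
This also follows, with $0.3031$ in place of $k$, by passing to the limit
in Shevtsova's iid bound $0.3031(\EE|X|^3+0.646)/\sqrt n$ for standardized
summands~\cite{Sh13}. It extends to every $\mu$: move the mass of
$(-1/n,1/n)$ to the point $1/n$, and let $n\to\infty$.

\subsection{Further background}

First-order conditions for extremal laws appear in Mattner~\cite{Mattner}.
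He and Cheng~\cite{HC} used contact identities at the support points of a
worst counterexample to prove that Esseen's constant is valid in the uniform
iid inequality for all large sample sizes. Lemma~\ref{lem:contact} applies
that technique to the L\'evy measure.

We use the following form of Stein's identity. If $\mu$ has bounded support
and $f$ is a Borel function of at most exponential growth, then
\begin{equation}\label{eq:stein}
 \EE[Sf(S)]=\int\frac{\EE f(S+y)-\EE f(S)}{y}\,\mu(dy).
\end{equation}
The integral over $y\ne0$ is the limit of those over $|y|>\varepsilon$.
If $\mu\{0\}>0$, the integrand at zero is the derivative. Indeed,
Mecke's formula~\cite[Theorem~4.1]{LP} treats the compensated sum of the
jumps larger than $\varepsilon$, these sums converge in $L^2$, and Gaussian
integration by parts treats the remaining component. For continuous,
piecewise smooth $f$, the right side is $\EE f'(S+UY)$. This is the zero-bias
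identity of Goldstein and Reinert~\cite{GR}.

Differentiating a tail probability along an exponential family, as in
Lemma~\ref{lem:tilt}, is classical for the binomial law; see, for example,
Zubkov and Serov~\cite{ZS}.

\section{Extremizers and contact identities}\label{sec:extremizers}

For $x\ge0$, define
\[
 J_+(\mu,x)=\PP(S\ge x)-\bP-L\omega,\qquad
 J_-(\mu,x)=\bP-\PP(S>x)-L\omega.
\]
By reflection, the inequality in Theorem~\ref{thm:main} follows from
$J_\pm\le0$. We first show that a failure has a worst case, and we record
its first-order conditions.

\begin{lemma}[Attainment and contact]\label{lem:contact}
Fix a sign and suppose that $\sup J_\pm>0$. Then the supremum is attained at
a pair $(\mu,x)$ with $x>1.31$, and $\mu$ has bounded support. Write
$G(t)=\PP(S\ge t)$ for the upper sign and $G(t)=\PP(S>t)$ for the lower
sign, and put $p=G(x)$. For $\mu$-almost every $y$,
\begin{equation}\label{eq:contact}
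 \frac{G(x-y)-p}{y}=\rho(y):=\alpha+Ay\pm\omega y|y|,
\end{equation}
where
\[
 \alpha=\phi\pm3x^2\omega^2L,\qquad A=\tfrac12x\phi\mp\tfrac32\omega^2L.
\]
At $y=0$ the left side of \eqref{eq:contact} is the density of $S$ at $x$.
\end{lemma}

\begin{proof}
\textbf{Attainment.}
Cantelli's inequality gives $J_\pm\le(1+x^2)^{-1}-L\omega$. Along a
maximizing sequence, $x$ and $L$ are therefore bounded, and the measures
$\mu$ are tight. Weak convergence of $\mu$ implies weak convergence of $S$.
Since $L$ is lower semicontinuous, the Portmanteau theorem shows that
$J_\pm$ is upper semicontinuous. So a maximizer exists. As
$\omega(1.31)>k$, the bound \eqref{eq:uniform} gives $x>1.31$.

\textbf{Vary the intensity of the jumps.}
Let $B$ be a bounded Borel set at positive distance from zero, and let
$\nu_B$ be the restriction of $\nu$. For small $t$ of either sign, convolve
the law of $S$ with the convolution exponential of
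$t(\nu_B-\nu(B)\delta_0)$. The result is an infinitely divisible law with
L\'evy measure $\nu+t\nu_B$. Its mean, variance and third absolute L\'evy
moment are
\[
 m_t=t\int_By\,d\nu,\qquad V_t=1+t\int_By^2d\nu,\qquad
 L_t=L+t\int_B|y|^3d\nu.
\]
Let $p_t$ be its tail at $x$. The exponential series gives
$p_0'=\int_B(G(x-y)-p)\,d\nu$. After standardization, the value of
$J_\pm$ is
\[
 \pm\left\{p_t-\bP\left(\frac{x-m_t}{\sqrt{V_t}}\right)\right\}
 -\frac{L_t}{V_t^{3/2}+(x-m_t)^3}.
\]
Its derivative vanishes at $t=0$. This says that
$\int_B\{G(x-y)-p-y\rho(y)\}\,d\nu=0$. Since $B$ is arbitrary,
\eqref{eq:contact} holds for almost every $y\ne0$. If $\mu\{0\}>0$, then $G$
is smooth, and differentiation in $x$ gives \eqref{eq:contact} at zero.
Finally, $|y\rho(y)|\le1$ almost everywhere, so the support is bounded.
\end{proof}

\section{Tails that are too light}\label{sec:light}

We now exclude the lower sign. Convexity of the test function lets us
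discard the effect of the positive jumps except at its corner, where the
contact identity applies.

\begin{proposition}\label{prop:light}
We have $J_-\le0$.
\end{proposition}

\begin{proof}
Otherwise take the maximizer of Lemma~\ref{lem:contact}, and put
$\ell=L/(w\bP)$ and $\theta=L_-/(w\bP)$. Then
\begin{equation}\label{eq:light-violation}
 0\le p<(1-\ell)\bP,\qquad 0\le\theta\le\ell<1.
\end{equation}

\textbf{Use the contact identity.}
By \eqref{eq:gauss}, $0\le\alpha\le0.57\omega$ and $0\le A\le0.64\omega$.
For $y>0$ we obtain $\rho(y)\le\alpha+A^2/(4\omega)\le0.68\omega$. Hence
\begin{equation}\label{eq:Pplus}
 P_+:=\PP(x-Y<S\le x)=\EE[\rho(Y)Y_+]\le0.68(\ell-\theta)\bP.
\end{equation}
For almost every negative jump $-z$ we have $z\rho(-z)\le p$. Thus
$z^2(z-0.64)\le0.31$, and $z\le1$.

\textbf{Construct the test function.}
Put $K_0(s)=\EE\,\psi(s,-Y_-)$, $\mathcal Af(t)=\EE f'(t-UY_-)$ and
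\[
 f_1(t)=\int_0^\infty e^{st-K_0(s)}ds,\qquad
 f_2(t)=\int_{-\infty}^0e^{st-K_0(s)}ds.
\]
Jensen's inequality gives $K_0(s)\ge\psi(s,-L_-)$. So $f_1(t)$ is finite
when $tL_-<1$. This includes $t=x+L_-$, since $L_-(x+L_-)\le0.55\theta$ by
\eqref{eq:gauss}. The function $f_2$ is finite everywhere. The operator
$\mathcal A$ multiplies $e^{st}$ by $K_0'(s)$, and therefore
\[
 \mathcal Af_1-tf_1=1,\qquad \mathcal Af_2-tf_2=-1.
\]
Let $Z=f_1(x)+f_2(x)$ and $c=f_2(x)/Z$. Define $f=cf_1$ on $(-\infty,x]$ and
$f=(1-c)f_2$ on $(x,\infty)$. This function is continuous and convex on each
side of $x$. At $x$, its derivative drops by
$j=cf_1'(x)+(1-c)|f_2'(x)|$; we let $f'(x)$ be the left derivative.

Since $f_1'>0>f_2'$, we have $\mathcal Af(t)-tf(t)\ge c-\ind\{t>x\}$. For
$y>0$ we also have $f'(t+Uy)\ge f'(t)-j\ind\{x-y<t\le x\}$. Now
\eqref{eq:stein} yields
\begin{equation}\label{eq:light-stein}
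 p\ge c-jP_+.
\end{equation}

\textbf{Bound the corner.}
Suppose that $L_->0$; the estimates below hold by continuity when $L_-=0$.
Put $d=\{f_1(x+L_-)-f_1(x)\}/L_-$, so that $f_1'(x)\le d$. Since $f_1'$ is
convex, Jensen's inequality gives
\[
 d\le\mathcal Af_1(x+L_-)=(x+L_-)\{f_1(x)+L_-d\}+1.
\]
Therefore $f_1'(x)\le\vartheta\{xf_1(x)+1\}$, where
\[
 \vartheta=\frac{1+L_-/x}{1-L_-(x+L_-)}\le\frac{1+0.24\theta}{1-0.55\theta}.
\]
Also, $|f_2'(x)|\le-\mathcal Af_2(x)=1-xf_2(x)$. As $cf_1(x)=(1-c)f_2(x)$,
these bounds give $j\le\vartheta$.

\textbf{Bound $c$.}
Put $\tau=xL_-\le0.45$, $\lambda=L_-^{-2}$ and $a=\lambda(1-\tau)$.
The substitution $r=\lambda e^{-sL_-}$ and Stirling's bound give
\[
 Z\le\int_\R e^{sx-\psi(s,-L_-)}ds
 =\frac{e^\lambda\Gamma(a)}{L_-\lambda^a}
 \le\sqrt{\frac{2\pi}{1-\tau}}
 \exp\left\{\lambda\sum_{i\ge2}\frac{\tau^i}{i(i-1)}+\frac1{12a}\right\}.
\]
Since $-\tau^{-1}\log(1-\tau)\le1.33$, it follows that
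$\log(\phi Z)\le L_-\{1.33(x^3+3x)/6+0.05\}$.

For $s\ge0$, the bound $Y_-\le1$ gives
$K_0(-s)-s^2/2\le L_-(e^s-1-s-s^2/2)$. The mean of the last bracket under the
density $e^{-sx-s^2/2}/R$ on $(0,\infty)$ is
$\{R(x-1)-R+R'-R''/2\}/R$. It decreases in $x$ and is less than $0.11$ at
$x=1.31$. By Jensen's inequality, $f_2(x)\ge Re^{-0.11L_-}$. Together with
\eqref{eq:gauss}, these estimates give
\[
 \log(\bP/c)\le\theta\,(1.33\cdot2.9/6+0.16\cdot0.31)\le0.7\theta.
\]

\textbf{Conclude.}
Equations \eqref{eq:Pplus} and \eqref{eq:light-stein} now imply
\[
 \frac p{\bP}\ge1-0.7\theta-0.68(\ell-\theta)\frac{1+0.24\theta}{1-0.55\theta}.
\]
The right side is at least $1-\ell$. Both expressions are affine in $\ell$,
so it suffices to check $\ell=\theta$ and $\ell=1$. The first case is clear.
The second is $0.32-0.7332\theta+0.5482\theta^2\ge0$, and this quadratic has
negative discriminant. This contradicts \eqref{eq:light-violation}.
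\end{proof}

\section{Constraints on a tail that is too heavy}\label{sec:heavy}

Until the end of Section~\ref{sec:moderate}, we assume that $\sup J_+>0$ and
work with the maximizer of Lemma~\ref{lem:contact}. Cantelli's inequality
gives
\begin{equation}\label{eq:violation}
 \bP+L\omega<p\le\frac1{1+x^2},\qquad\text{so}\qquad
 w\bP+L<\frac{w}{1+x^2}\le x.
\end{equation}
Let $h$ be the essential supremum of $Y_+$, and put $u=x-h$. By
\eqref{eq:stein} and \eqref{eq:contact},
\begin{equation}\label{eq:pstar}
 p^*:=\EE\rho(Y)=\EE[S;S\ge x]\ge xp,\qquad
 \bar z:=\frac{\EE[\rho(Y)Y_-]}{p^*}\le\frac p{p^*}\le\frac1x.
\end{equation}
Define
\[
 Q_0(x,y)=\bP+\phi y+\tfrac12x\phi y^2+\omega y^3,\qquad
 Q_1(x,y)=\omega+\tfrac32\omega^2y(2x^2-y).
\]
If $h>0$, let $y\uparrow h$ through points satisfying \eqref{eq:contact}.
Using \eqref{eq:violation} and \eqref{eq:uniform}, we obtain
\begin{equation}\label{eq:top}
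 Q_0(x,h)+LQ_1(x,h)<\PP(S\ge u)\le\min\{1,\ \bP(u)+kL\}.
\end{equation}
If $h>2x^2$, the left side exceeds $\omega h^2(h-1)>1$. So $Q_1(x,h)\ge0$,
and therefore $h\le w^{1/3}<x^2$.

The next lemma compares $p$ with $p^*$. Its consequence
\eqref{eq:balance} says that $h$ cannot be small and limits the negative
jumps.

\begin{lemma}\label{lem:balance}
We have $R''L/2<0.27$ and
\begin{equation}\label{eq:mills}
 p\,(1-R''L_+/2)\le p^*R\,(1+\eta\bar z).
\end{equation}
Moreover, for $i=0,1$,
\begin{equation}\label{eq:balance}
 L_-(h-b_i)\le L(u_i-u),
\end{equation}
where
\begin{align*}
 u_0&=3x^2\omega+\tfrac12xw\phi+\frac{\eta w\bP}{L},&
 b_0&=\tfrac32\omega L,\\
 u_1&=3x^2\omega+\tfrac12xw\phi-\eta+\frac{R''}{2R}(w\bP+L),&
 b_1&=b_0+3\eta x^2\omega L-(x-\eta)w\phi.
\end{align*}
In particular, $u\le u_i$ whenever $b_i<x-u_i$.
\end{lemma}

\begin{proof}
First, $R''L/2\le xR''/2\le|R'(1.31)|<0.27$.

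\textbf{Apply Stein's identity to the Mills ratio.}
Take $f(t)=R(t)\ind\{t\ge x\}$. The function $R$ is decreasing and convex,
and $R''$ is decreasing. For $y>0$ and $z>0$, it follows that
\begin{align*}
 \frac{f(t+y)-f(t)}y&\le\left\{R'(t)+\frac y2R''\right\}\ind\{t\ge x\}
 +\frac Ry\ind\{x-y\le t<x\},\\
 \frac{f(t)-f(t-z)}z&\le R'(t)\ind\{t\ge x\}
 +\left(\frac Rz+\eta R\right)\ind\{x\le t<x+z\}.
\end{align*}
At $y=0$ the integrand in \eqref{eq:stein} is
$\EE[R'(S);S\ge x]+R\rho(0)$. Since $tR(t)-R'(t)=1$, equations
\eqref{eq:stein} and \eqref{eq:contact} give \eqref{eq:mills}.

\textbf{Insert the contact polynomial.}
We have $p^*\le\alpha+A(L_+-L_-)+\omega hL_+$ and
\[
 A(L_+-L_-)\le\tfrac12x\phi(L-2L_-)+\tfrac32\omega^2LL_-.
\]
Combine these bounds with $p^*\ge x(\bP+L\omega)$, and divide by $\omega$.
As $\phi-x\bP=\eta\bP$, this gives \eqref{eq:balance} for $i=0$.

For $i=1$, note that $\omega+\eta A\ge0$ by \eqref{eq:violation}. A negative
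jump $-z$ therefore satisfies
$\rho(-z)(1+\eta z)\le\alpha+z(\eta\alpha-A)$. Thus \eqref{eq:mills} implies
\[
 \frac{\bP+L\omega}R\left(1-\frac{R''L}2\right)
 \le\alpha+A(L_+-L_-)+\omega hL_++\eta\alpha L_-.
\]
The same rearrangement gives \eqref{eq:balance}.

Finally, if $h<b_i$, then $L(h-b_i)\le L_-(h-b_i)\le L(u_i-x+h)$, which means
$x-u_i\le b_i$. If $h\ge b_i$, then \eqref{eq:balance} gives $u\le u_i$.
\end{proof}

Inequality \eqref{eq:mills} bounds $p$ in terms of $p^*$. We also need an
upper bound on $p^*$ itself.

\begin{lemma}[Tilting]\label{lem:tilt}
We have $1-p\ge p^*\int_0^\infty e^{s(x-\bar z)-K(s)}ds$.
\end{lemma}

\begin{proof}
Let $p(s)=\EE[e^{sS-K(s)};S\ge x]$, so that $p(0)=p$ and $p(s)\le1$.
Apply \eqref{eq:stein} to $e^{st}\ind\{t\ge x\}$, and use
$K'(s)=\EE[(e^{sY}-1)/Y]$. This gives
\[
 p'(s)=e^{-K(s)}\int\frac1y\,
 \EE\Bigl[e^{s(S+y)}\bigl(\ind\{S+y\ge x\}-\ind\{S\ge x\}\bigr)\Bigr]\mu(dy).
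\]
Where the indicators differ, their difference has the sign of $y$, and
$S+y\ge x-y_-$. For $s\ge0$, the contact identity and Jensen's inequality
with the weights $\rho/p^*$ yield
\[
 p'(s)\ge e^{sx-K(s)}\EE[\rho(Y)e^{-sY_-}]\ge p^*e^{s(x-\bar z)-K(s)}.
\]
Integrate over $s\ge0$.
\end{proof}

\section{Large thresholds}\label{sec:large}

We show that \eqref{eq:top} leaves too little probability to the left of $u$.

\begin{proposition}\label{prop:large}
The maximizer satisfies $x<3$.
\end{proposition}

\begin{proof}
Suppose that $x\ge3$. Then $b_0\le0.15$. Also, $u>0$. Otherwise
$x\le h\le x+1/27$, so \eqref{eq:top} gives $27/28<0.515+kL$. Then $L>1$, and
the left side of \eqref{eq:top} exceeds $\omega x^3+\omega=1$.

\textbf{Step~1. A quadratic test function.}
Put $q=\PP(S<u)$ and $M=\EE(u-S)_+$. Since $\EE S=0$,
\[
 M=u+\EE(S-u)_+\ge u+L\omega h.
\]
Fix $a,\delta>0$ with $2a>\delta$, and set
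\[
 b=u-\delta,\qquad B=2a+b,\qquad D=1+a^2+Bu.
\]
For every real $t$ we have $-t(b-t)_+\ge-Bt-a^2$. The difference is $(t+a)^2$
for $t\le b$, and it increases for $t\ge b$. Use this bound on $\{S<u\}$, and
apply \eqref{eq:stein}:
\[
 B(M-qu)-a^2q\le\EE[-S(b-S)_+]=\PP(S+UY<b)
 \le q+\PP(UY_->\delta)\le q+\frac{L_-}{4\delta}.
\]
The last step uses $1-\delta/z\le z/(4\delta)$.

Suppose that $u_i\le u_*$ and $b_i\le0.2$ for $i=0$ or $i=1$, where
$u_*<2$. Then $u\le u_*$ and $L_-\le L(u_*-u)/(h-0.2)$. Bounding $q$ by
\eqref{eq:top}, we obtain
\begin{equation}\label{eq:Xi}
 DQ_0(x,h)-1-a^2
 +L\left\{B\omega h+DQ_1(x,h)-\frac{u_*-u}{4\delta(h-0.2)}\right\}\le0.
\end{equation}

\textbf{Step~2. Monotonicity in $x$.}
Keep $u\in[0,1.2]$ fixed, with $h=x-u$. Then $\omega h^3$ increases in $x$,
while $\omega h$ and $Q_1(x,h)$ decrease. Moreover,
\[
 \frac{d}{dx}Q_0(x,x-u)=\frac{h^2}2\left\{6\omega^2(1+x^2u)-\phi''(x)\right\}.
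\]
This is positive for $u\ge0.41$, because $w^2\phi''$ decreases on
$[3,\infty)$ from a value below $27.9$. On a strip $x_1\le x\le x_2$ we
therefore have $Q_0(x,h)\ge\underline Q(u)$, where
\[
 \underline Q(u)=
 \begin{cases}
 \omega(x_1)(x_1-u)^3,&u\le0.41,\\
 Q_0(x_1,x_1-u),&u>0.41.
 \end{cases}
\]

\textbf{Step~3. The range $3\le x\le4$.}
We use the strips $[3,3.2]$, $[3.2,3.5]$ and $[3.5,4]$. By \eqref{eq:top},
\begin{equation}\label{eq:Llower}
 L\ge\frac{\underline Q(u)-\bP(u)}{k-Q_1(x_2,x_2-u)}.
\end{equation}
The right side decreases in $u$ on each of the ranges used next. For
$u\le0.41$ it exceeds $1.3$ on all three strips.

We claim that $L>0.78$, $0.88$ and $0.88$ on the respective strips.
Otherwise $u\le u_1$, and $u_1\le0.95$, $0.86$ and $0.75$, respectively. At
these values the right side of \eqref{eq:Llower} exceeds $0.79$, $0.89$ and
$1$, a contradiction.

It follows that $u_0\le1.05$ on the second strip and $u_0\le0.91$ on the
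third. On the first strip, $u_0\le1.16$ if $L\ge1.2$. If $L\le1.2$, then
$u_1\le0.975$ and $b_1\le0.2$.

By Step~2, the left side of \eqref{eq:Xi} is at least $\Xi_0(u)+L\,\Xi_1(u)$,
where
\begin{equation}\label{eq:Xi01}
\begin{aligned}
 \Xi_0&=D\underline Q(u)-1-a^2,\\
 \Xi_1&=B\omega(x_2)(x_2-u)+DQ_1(x_2,x_2-u)
 -\frac{u_*-u}{4\delta(x_1-u-0.2)}.
\end{aligned}
\end{equation}
Take $(a,\delta)=(1,0.5)$ for $u\le0.41$ and $(a,\delta)=(0.8,0.3)$ for
$u>0.41$. Table~\ref{tab:large} lists the seven resulting cases, each with a
lower bound $L_0$ for $L$. In every case $\Xi_1>0$ and $\Xi_0+L_0\Xi_1>0$.
This contradicts \eqref{eq:Xi}.

\textbf{Step~4. The range $x\ge4$.}
If $L\le0.98$, then $u\le u_1\le3x^2\omega+xw\phi/2\le0.757$. Here we used
$R''/(2R)\le\eta/x$ and \eqref{eq:violation}. But then \eqref{eq:top} gives
$kL\ge(4-u)^3/65-\bP(u)>0.3$, a contradiction. Hence $L>0.98$, and
\[
 u\le u_0\le\min\{0.757,\ u_*\},\qquad u_*:=3/x+1/x^2.
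\]
Take $(a,\delta)=(1,0.5)$. Then $B=u+1.5$, $D=u^2+1.5u+2$ and $Bh\ge1.5x$.
Also $Q_1(x,h)\ge3\omega$, and $1-\omega h^3=\omega+ru$ with
$r=(3x^2-3xu+u^2)\omega$. The left side of \eqref{eq:Xi} is thus at least
\[
 u(B-Dr)+L\left\{(1.5x+3.8)\omega-\frac{u_*}{2(x-0.2)}\right\}.
\]
The expression in braces is positive, since
$(3x+7.6)x^2(x-0.2)>(3x+1)(1+x^3)$. As $r$ decreases in $x$,
\[
 65Dr\le96+48u+32u^2-10.5u^3+u^4<65B.
\]
Indeed, the quartic is convex on $[0,0.757]$, and the last inequality holds
at both endpoints. This again contradicts \eqref{eq:Xi}.
\end{proof}

\section{Moderate thresholds and proof of the main theorem}\label{sec:moderate}

It remains to exclude $1.31<x<3$. Table~\ref{tab:main} lists rectangles
$[x_1,x_2]\times[L_1,L_2]$, together with parameters $\gamma,\beta,m,v$.
In each row $m\ge\sqrt v$, $v\le1$ and
\begin{equation}\label{eq:beta}
 \beta\,\{k-Q_1(x_2,y_1)\}\le1-\gamma,\qquad
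 y_1:=\{L_1w(x_1)/\beta\}^{1/3}.
\end{equation}
We begin by bounding the jumps and showing that these rectangles suffice.

\begin{lemma}\label{lem:jumps}
The point $(x,L)$ lies in a rectangle of Table~\ref{tab:main}. For that row,
\[
 -1.8\le Y\le H:=(Lw/\beta)^{1/3}\quad\text{almost surely},\qquad
 \bar z\le\varrho L_-+0.001,
\]
where
\[
 \varrho=\min\left\{1,\
 \frac{w(x_1)\phi(x_1)+3x_1^2\omega(x_1)L_1}{x_1\{w(x_1)\bP(x_1)+L_1\}}\right\}.
\]
The term $0.001$ is needed only when $x<1.6$ and $L>0.7$.
\end{lemma}

\begin{proof}
\textbf{Positive jumps.}
Taylor's formula gives $Q_0(x,y)-\bP(x-y)=\{\omega-g(x,y)\}y^3$, where
\[
 g(x,y)=\frac12\int_0^1(1-r)^2\phi''(x-ry)\,dr.
\]
Appendix~\ref{app:g} shows that $g(x,h)\le\gamma\omega$ on each strip. For
$0\le y\le x^2$, the function $Q_1(x,y)$ increases in $y$. It decreases in
$x$, because $4x^3-2\ge3xy$. If $h\ge y_1$, then \eqref{eq:top} and
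\eqref{eq:beta} yield
\[
 (1-\gamma)\omega h^3<L\{k-Q_1(x_2,y_1)\}\le(1-\gamma)L/\beta.
\]
In all cases, therefore,
\begin{equation}\label{eq:hbound}
 h\le\{\max(L,L_1)\,w/\beta\}^{1/3}.
\end{equation}

\textbf{The rectangles cover all cases.}
By \eqref{eq:violation}, $L<w/(1+x^2)-w\bP$. This bound increases in $x$ and
is below the last value of $L_2$ in each strip. The last three strips start
at $L_1=0.15$, $0.25$ and $0.45$. Suppose that $L\le L_1$. Then $b_1<0$, and
Lemma~\ref{lem:balance} gives
\[
 h\ge x-1.405,\qquad h\ge x-1.297,\qquad h\ge x-1.111,
\]
respectively. At $x=x_1$ these bounds exceed the right side of
\eqref{eq:hbound}, which is below $0.794$, $1.100$ and $1.578$. That right
side has slope less than one in $x$, so we have a contradiction throughout
the strip.

\textbf{Negative jumps.}
By \eqref{eq:violation},
\[
 \frac A\omega=\frac{xw\phi}2-\frac{3\omega L}2
 >\frac{xw\phi}2+\frac{3\bP}2-\frac3{2(1+x^2)}.
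\]
Since $xw\phi$ is log-concave, its minimum on an interval is at an endpoint.
Using the intervals $[1.6,2.2]$, $[2.2,2.7]$ and $[2.7,3]$, we find $A\ge0$
for $x\ge1.6$. For $x<1.6$ we find $A\ge-\omega/8$, and $A\ge0$ if $L\le0.7$.
Almost every negative jump $-z$ has $\rho(-z)\ge0$. Hence
\[
 z^2-z/8\le w\phi+3x^2/(1+x^2)\le3,
\]
and $z\le1.8$.

If $A\ge0$, then $\rho$ is increasing, and Chebyshev's association inequality
gives $\bar z\le L_-$. In this case we also have
$\bar z\le\alpha L_-/(xp)$. By \eqref{eq:violation}, $\alpha/(xp)$ is at most
the average of $1/(xR)$ and $3x\omega$ with weights $w\bP$ and $L$. This
average decreases in both $x$ and $L$. Thus $\bar z\le\varrho L_-$.

If $A<0$, then $\varrho=1$ and $p^*\ge x\omega L\ge0.9\omega$. For
$d=y-y'>0$ we have $\rho(y)-\rho(y')\ge d(A+\omega d/2)$. Consequently,
\[
 \operatorname{Cov}(\rho(Y),Y_-)\le\frac12\sup_{d>0}d^2(|A|-\omega d/2)
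 =\frac{8|A|^3}{27\omega^2}<0.0006\,\omega.
\]
Dividing by $p^*$ completes the proof.
\end{proof}

We can now combine the two estimates of Section~\ref{sec:heavy}. For a given
row, let $W$ be normal with mean $m$ and variance $v$, and put
\[
 \chi(y)=\EE[W^3e_3(Wy)]
 =\frac{e^{my+vy^2/2}-1-my-(m^2+v)y^2/2}{y^3}.
\]
Let $\chi_-=0$ in the rows with $m=x$, and let $\chi_-=\chi(-1.8)$ in the
other rows, where it is positive. Set
\[
 c_+=0.6R''(x_1)+\frac v{60}+\chi(H),\qquad
 c_-=\varrho\left\{m+\frac{\sqrt v}{12}+\eta(x_1)\right\}-\chi_-.
\]
Let $T=L$ if $\varrho x_1L_1<1$, and let $T=1/(\varrho x_1)$ otherwise.
Finally, define
\begin{equation}\label{eq:Psi}
 \Psi(x,L)=\log\left(1+\frac L{w\bP}\right)-\frac{(x-m)^2+v-1-\log v}2
 -\max\{Lc_+,\ (L-T)c_++Tc_-\}.
\end{equation}

\begin{lemma}\label{lem:Psi}
At the maximizer, $\Psi(x,L)<0.002$. In the rows with $m=x$, we have
$\Psi(x,L)<0$.
\end{lemma}

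\begin{proof}
\textbf{Eliminate $p^*$.}
Put $n=R(1+\eta\bar z)/(1-R''L_+/2)$, and let $I$ be the integral in
Lemma~\ref{lem:tilt}. We have $p\le p^*n$, $1-p\ge p^*I$ and $n\ge R$. Hence
\[
 p\le\frac n{n+I}\le\frac n{R+I}.
\]
Since $R''L_+/2<0.27$, we also have $\log(n/R)\le\eta\bar z+0.6R''L_+$.

\textbf{Apply Jensen's inequality.}
Let $\mathcal K(s)=\{s\bar z+K(s)-s^2/2\}\ind\{s>0\}$. Then
$\phi\,(R+I)=\int_\R\phi(s-x)e^{-\mathcal K(s)}ds$. Write this integral as an
expectation under the law of $W$. Jensen's inequality gives
\[
 \log\{\phi\,(R+I)\}\ge-\frac{(x-m)^2+v-1-\log v}2-\EE\mathcal K(W).
\]
Put $\chi^+(y)=\EE[W_+^3e_3(Wy)]$. This function is nonnegative and
increasing, and
\[
 \EE\mathcal K(W)=\bar z\,\EE W_++\EE[Y\chi^+(Y)].
\]
As $m\ge\sqrt v$ and $v\le1$, we have $\EE W_+\le m+\sqrt v/12$ and
$\EE W_-^3/6\le v/60$. Thus $\chi^+(H)\le\chi(H)+v/60$, while
$\chi^+(-1.8)\ge\chi_-$. Lemma~\ref{lem:jumps} now yields
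\[
 \log\frac p{\bP}\le\frac{(x-m)^2+v-1-\log v}2+c_+L_+-\chi_-L_-
 +\bar z\left\{m+\frac{\sqrt v}{12}+\eta(x_1)\right\}.
\]

\textbf{Maximize over $L_-$.}
We have $\bar z\le\min\{\varrho L_-,1/x_1\}$, up to the term $0.001$. That term
contributes less than $0.002$, and it is absent in the rows with $m=x$.
After this substitution the bound is affine in $L_-$ on $[0,T]$ and
decreasing beyond $T$. Its maximum is therefore at $L_-=0$ or $L_-=T$.
Comparison with \eqref{eq:violation} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:heavy}
We have $J_+\le0$.
\end{proposition}

\begin{proof}
Otherwise Proposition~\ref{prop:large} and Lemmas~\ref{lem:jumps}
and~\ref{lem:Psi} apply. By Table~\ref{tab:main}, $\Psi>0.025$ at every corner
with $L>0$. We interpolate between the corners.

\textbf{Interpolate in $x$.}
The function $\chi(H)$ is a power series in $m$ and $H$ with nonnegative
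coefficients, and $H$ is convex in $x$. So the maximum in \eqref{eq:Psi} is
convex in $x$. Since $(\log\bP)''\le0$ and $(\log\omega)''\le0.45$,
\[
 \partial_x^2\log(\bP+L\omega)\le0.45+\tfrac14(1/R-3x^2\omega)^2.
\]
This is at most $1.8$ for $x\le3$ and at most $0.9$ for $x\le2.2$. For fixed
$m$, the remaining part of $\Psi$ is $mx-\log R$ plus a constant, which is
concave. For $m=x$, it is $-\log\bP$, whose second derivative is at most one;
these rows have $x\le2.2$. Thus $\Psi-x^2$ is concave in $x$ in every row.

Each strip has width at most $0.3$. Hence, on each horizontal edge with
$L>0$,
\[
 \Psi>0.025-0.3^2/4=0.0025.
\]

\textbf{Interpolate in $L$.}
The function $c_+$ is a power series in $L^{1/3}$ with nonnegative
coefficients. So $Lc_+$ is convex in $L$. When $T$ is constant, $(L-T)c_+$ is
convex for $L\ge T$. Therefore $\Psi$ is concave in $L$.

It follows that $\Psi>0.0025$ on every rectangle with $L_1>0$. In the rows
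with $L_1=0$ we have $m=x$, $v=1$ and $\Psi(x,0)=0$, so $\Psi\ge0$ on the
rectangle. Both conclusions contradict Lemma~\ref{lem:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The inequality.}
For $x\ge0$, Propositions~\ref{prop:light} and~\ref{prop:heavy} give
\[
 \bP-L\omega\le\PP(S>x)\le\PP(S\ge x)\le\bP+L\omega.
\]
Applying this also to $-S$ covers all real thresholds. For the sum
\eqref{eq:poisson}, the L\'evy measure is $\lambda$ times the law of
$X/\sqrt{\lambda\EE X^2}$, restricted to $\R\setminus\{0\}$. So the two
definitions of $L$ agree.

\textbf{Optimality.}
Take $X\equiv1$ and $\lambda=L^{-2}$. The first two atoms of $S$ are $-1/L$
and $x_L=L-1/L$, and $\PP(S\ge x_L)=1-e^{-1/L^2}$. Consequently,
\[
 \frac{1+x_L^3}{L}\left\{\PP(S\ge x_L)-\bP(x_L)\right\}\longrightarrow1
 \qquad(L\to\infty).
\]
Letting $x\uparrow x_L$ in \eqref{eq:nonuniform} shows that $C\ge1$.
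\end{proof}

\appendix
\section{The numerical inequalities}\label{app}

\subsection{Gaussian values and the Taylor remainder}\label{app:g}

The bounds on $u_0$, $u_1$ and $b_1$ in the text follow by evaluating each
monotone term at the appropriate end of its strip. The required values,
rounded to five decimals, are as follows.
\begin{center}\small
\begin{tabular}{c|cccc}
$x$&$w\bP$&$w\phi$&$\eta$&$R''$\\\hline
1.31&0.30889&0.54940&0.46866&0.21705\\
1.6&0.27926&0.56525&0.42413&0.15878\\
1.9&0.22568&0.51567&0.38495&0.11755\\
2.2&0.16195&0.41321&0.35150&0.08885\\
2.4&0.12152&0.33198&0.33186&0.07451\\
2.7&0.07171&0.21554&0.30577&0.05803\\
3&0.03780&0.12409&0.28310&0.04590\\
3.2&0.02320&0.08051&0.26959&0.03957\\
3.5&0.01021&0.03829&0.25139&0.03202\\
4&0.00206&0.00870&0.22561&0.02309
\end{tabular}
\end{center}

We next verify that $g\le\gamma\omega$, as used in Lemma~\ref{lem:jumps}.
Only $0\le y\le3.25$ is relevant, since $h\le w^{1/3}$. We always have
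$g\le\phi''(\sqrt3)/6<0.0297$. This gives the values of $\gamma$ on the first
three strips.

For the other strips, the bound $\phi^{(4)}\ge-0.741$ gives
$\partial_x^2g\ge-0.124$ and $\partial_y^2g\ge-0.0124$. Evaluate $g$ at the
multiples of $1/4$ in $y$, and add the interpolation error
$0.0124/128$. This gives
\[
 g(2.2,y)\le0.0268,\quad g(2.4,y)\le0.0244,\quad
 g(2.7,y)\le0.0203,\quad g(3,y)\le0.0164.
\]
The largest grid values occur at $y=1$, $1.5$, $2$ and $2.5$. Inside a strip,
$g$ is at most the linear interpolant of these bounds plus
$0.062(x-x_1)(x_2-x)$. After multiplication by $w$, the maxima of these three
polynomials are approximately $0.3617$, $0.4271$ and $0.4809$. They are below
the listed values of $\gamma$.

\subsection{The two tables}

Table~\ref{tab:large} concerns the rational functions \eqref{eq:Xi01}. On each
listed interval, the second derivatives of $\Xi_1$ and $\Xi_0+L_0\Xi_1$ are at
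most $2$. A grid of mesh $0.1$ therefore determines a lower bound to within
$0.0025$. In every row $\Xi_1>0.05$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc|c}
$[x_1,x_2]$&range of $u$&$u_*$&$L_0$&$(a,\delta)$&$\min(\Xi_0+L_0\Xi_1)$\\\hline
$[3,3.2]$&$[0,0.41]$&1.16&1.3&$(1,0.5)$&0.070\\
$[3,3.2]$&$(0.41,0.975]$&0.975&0.78&$(0.8,0.3)$&0.016\\
$[3,3.2]$&$(0.41,1.16]$&1.16&1.2&$(0.8,0.3)$&0.068\\
$[3.2,3.5]$&$[0,0.41]$&1.05&1.3&$(1,0.5)$&0.073\\
$[3.2,3.5]$&$(0.41,1.05]$&1.05&0.88&$(0.8,0.3)$&0.015\\
$[3.5,4]$&$[0,0.41]$&0.91&1.3&$(1,0.5)$&0.038\\
$[3.5,4]$&$(0.41,0.91]$&0.91&0.88&$(0.8,0.3)$&0.037
\end{tabular}
\caption{The cases in Proposition~\ref{prop:large}, with approximate minima.
The second row is used when $L\le1.2$.}\label{tab:large}
\end{table}

Each row of Table~\ref{tab:main} requires one check of \eqref{eq:beta} and at
most four evaluations of \eqref{eq:Psi}. The smallest corner value occurs in
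the rectangle $[1.9,2.2]\times[0.03,0.1]$, at $(x,L)=(1.9,0.1)$. There
$H\approx0.60213$ and $c_+>c_-$, and
\[
 \Psi\approx0.36679-0.00816-0.32921\approx0.0294.
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|cccc|c}
$[x_1,x_2]$&$\gamma$&$[L_1,L_2]$&$\beta$&$m$&$v$&$\min\Psi$\\\hline
$[1.31,1.6]$&0.152&$[0,0.2]$&7.8&$x$&1&0.065\\
&&$[0.2,0.77]$&25&1.10&0.85&0.142\\
&&$[0.77,1.16]$&25&0.95&0.80&0.093\\\hline
$[1.6,1.9]$&0.234&$[0,0.07]$&4.3&$x$&1&0.035\\
&&$[0.07,0.25]$&6.5&1.50&0.75&0.057\\
&&$[0.25,0.8]$&8&1.15&0.65&0.089\\
&&$[0.8,1.48]$&10&0.87&0.52&0.047\\\hline
$[1.9,2.2]$&0.346&$[0,0.03]$&2.99&$x$&1&0.031\\
&&$[0.03,0.1]$&3.6&1.90&0.83&0.029\\
&&$[0.1,0.35]$&4&1.55&0.60&0.034\\
&&$[0.35,0.95]$&4.7&1.17&0.42&0.056\\
&&$[0.95,1.84]$&5.6&0.84&0.34&0.052\\\hline
$[2.2,2.4]$&0.37&$[0.15,0.4]$&3.5&1.52&0.46&0.042\\
&&$[0.4,1.05]$&3.9&1.13&0.32&0.061\\
&&$[1.05,2.08]$&4.4&0.80&0.26&0.071\\\hline
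$[2.4,2.7]$&0.43&$[0.25,0.52]$&2.79&1.39&0.31&0.039\\
&&$[0.52,1.1]$&2.96&1.06&0.23&0.038\\
&&$[1.1,1.9]$&3.19&0.84&0.19&0.063\\
&&$[1.9,2.43]$&3.19&0.72&0.17&0.092\\\hline
$[2.7,3]$&0.481&$[0.45,0.7]$&2.37&1.20&0.21&0.036\\
&&$[0.7,1.1]$&2.44&1.01&0.17&0.034\\
&&$[1.1,1.8]$&2.53&0.83&0.14&0.034\\
&&$[1.8,2.77]$&2.64&0.71&0.12&0.036
\end{tabular}
\caption{The rectangles in Section~\ref{sec:moderate}. The last column is the
approximate minimum of $\Psi$ over the corners with $L>0$. The proof uses only
that it exceeds $0.025$.}\label{tab:main}
\end{table}

\clearpage
\end{document}
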